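\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\df}{def}

\title{\Large\bfseries A sharp minimum degree condition for independent domination\\ and the Goddard--Lyle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
The independent domination number $i(G)$ is the smallest size of a maximal independent set in a graph $G$. We prove that, for every odd $g\ge5$, a graph of order $n$ with odd girth at least $g$ and minimum degree at least $n/(2g)$ satisfies $i(G)\le n/2$. The case $g=5$ answers a question of Goddard and Lyle on triangle-free graphs, and replaces their degree bound $3n/20$ by $n/10$. Blow-ups of the corona of a $g$-cycle show that the degree bound is sharp for every $g$. The case $g=5$ is proved by an exchange argument on private neighbors. For $g\ge7$ we combine such an exchange with a homomorphism to the $g$-cycle.
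\end{abstract}

\textbf{Keywords:} Independent domination number; Triangle-free graph; Odd girth; Minimum degree

\textbf{MSC 2020:} 05C69; 05C35.

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. An independent set of a graph $G$ is maximal exactly when every vertex outside it has a neighbor in it. The \emph{independent domination number} of $G$ is
\[
 i(G)=\min\{|T|: T\text{ is a maximal independent set of }G\}.
\]
We write $\delta(G)$ for the minimum degree of $G$. The \emph{odd girth} of $G$ is the length of a shortest odd cycle, and is infinite if $G$ is bipartite.

Bollob\'as and Cockayne~\cite{BC} and Favaron~\cite{Favaron} obtained early upper bounds on $i(G)$. Favaron conjectured that $i(G)\le n+2\delta-2\sqrt{n\delta}$ for graphs of order $n$ and minimum degree $\delta$. Glebov and Kostochka~\cite{GK} proved this for $\delta=2$, and Sun and Wang~\cite{SW} proved it in general.

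A bipartite graph without isolated vertices satisfies the stronger bound $i(G)\le n/2$, since both color classes are maximal independent sets. Haviland~\cite{Haviland} studied the larger class of triangle-free graphs. Goddard and Lyle~\cite{GL} improved her bounds. They showed that triangle-free graphs can have $i(G)=n-o(n)$, but that the bipartite bound holds when the minimum degree is large.

\begin{theorem}[{Goddard and Lyle~\cite{GL}}]\label{thm:GL}
If $G$ is a triangle-free graph of order $n$ with $\delta(G)\ge3n/20$, then $i(G)\le n/2$.
\end{theorem}

By blowing up a $5$-cycle with a leaf attached to each vertex, they also constructed triangle-free graphs with $i(G)>n/2$ and minimum degree just below $n/10$. They asked whether this construction gives the true threshold.

\begin{problem}[{Goddard and Lyle~\cite{GL}; see Goddard and Henning~\cite{GH}}]\label{prob:GL}
Does every triangle-free graph $G$ of order $n$ with $\delta(G)\ge n/10$ satisfy $i(G)\le n/2$?
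\end{problem}

The same question can be asked for graphs of odd girth at least $g$, where $g\ge5$ is odd. Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} proved that such a graph is bipartite if $\delta(G)>2n/g$, so this condition implies $i(G)\le n/2$. To our knowledge, this condition and Theorem~\ref{thm:GL} are the best ones stated so far. Messuti and Schacht~\cite{MS} proved that such a graph has a homomorphism to the $g$-cycle if $\delta(G)>3n/(2g-2)$. For $g=5$, both structure theorems need degrees far above $n/10$.

We answer Problem~\ref{prob:GL} affirmatively and determine the threshold for every odd $g\ge5$. It is exactly one quarter of the Andr\'asfai--Erd\H{o}s--S\'os threshold.

\begin{theorem}\label{thm:main}
Let $g\ge5$ be odd, and let $G$ be a graph of order $n\ge1$ and odd girth at least $g$.\\
{\rm (i)} If $\delta(G)\ge n/(2g)$, then $i(G)\le n/2$.\\
{\rm (ii)} If $\delta(G)>n/(2g)$ and $G$ is not bipartite, then $i(G)<n/2$.\\
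Both degree conditions are sharp for every $g$.
\end{theorem}

Our notation is as follows. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices of $G$ with a neighbor in $X$, and $N(v)=N(\{v\})$. The subgraph induced by $X$ is $G[X]$, and $G-X=G[V(G)\setminus X]$. We abbreviate $X\setminus\{v\}$ and $X\cup\{v\}$ to $X-v$ and $X+v$. The order of $G$ is $|G|$, and the length of a path or walk is its number of edges. A \emph{vertex cover} is a set containing an end of every edge. The cycle $C_g$ has vertex set $\mathbb Z_g$, with $j$ adjacent to $j\pm1$. A \emph{homomorphism} $H\to C_g$ is a map from $V(H)$ to $\mathbb Z_g$ that sends adjacent vertices to adjacent vertices. A \emph{blow-up} of $G$ replaces each vertex by a nonempty independent set, called its \emph{class}, and each edge by all edges between the two corresponding classes.

Section~\ref{sec:prelim} reduces the problem to finding a blocking set that induces a bipartite graph. Section~\ref{sec:private} contains two exchange lemmas for private neighbors and a lemma on homomorphisms to odd cycles. In Section~\ref{sec:main} we treat the cases $g=5$ and $g\ge7$ in turn and then deduce Theorem~\ref{thm:main}. The proofs use none of the theorems quoted above.

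\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph of order $n$ with $\delta=\delta(G)\ge1$. The \emph{deficiency} of $X\subseteq V(G)$ is $\df(X)=|X|-|N(X)|$. Since $N(X\cup Y)=N(X)\cup N(Y)$ and $N(X\cap Y)\subseteq N(X)\cap N(Y)$, we have the following inequality, which goes back to Ore~\cite{Ore}:
\begin{equation}\label{eq:supermodular}
 \df(X\cap Y)\ge\df(X)+\df(Y)-\df(X\cup Y).
\end{equation}

Fix an independent set $I$, possibly empty, of largest deficiency among all independent sets of $G$. This is a critical independent set in the sense of Zhang~\cite{Zhang}. Put
\[
 B=N(I),\qquad m=|B|,\qquad u=\df(I)=|I|-m\ge0.
\]
The sets $I$ and $B$ are disjoint, so $|I|+m\le n$. A set $P\subseteq I$ is \emph{deficient} if $\df(P)>0$. For $K\subseteq I$, a set $S\subseteq B$ \emph{blocks} $K$ if $K\setminus N(S)$ contains no deficient set. We keep this notation for the rest of the paper.

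\begin{lemma}\label{lem:heavy}
If $P$ is deficient, then some vertex of $B$ has more than $\delta$ neighbors in $P$. In particular, $|P|>\delta$.
\end{lemma}
\begin{proof}
At least $\delta|P|$ edges join $P$ to $N(P)\subseteq B$, and $|N(P)|<|P|$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Suppose $i(G)>n/2$.\\
{\rm (i)} For every independent set $S\subseteq B$, there is a set $P\subseteq I\setminus N(S)$ with $\df(P)>u/2$.\\
{\rm (ii)} If $S$ blocks $I$, then $G[S]$ is not bipartite.
\end{lemma}
\begin{proof}
For (i), extend $S$ to a maximal independent set $T$ of $G$. Let $R=V(G)\setminus(I\cup B)$, $P=T\cap I$ and $J=T\cap R$. Then $P\subseteq I\setminus N(S)$. No edge joins $I$ to $R$, so $I\cup J$ is independent and $N(I\cup J)=B\cup(N(J)\cap R)$. Since $\df(I\cup J)\le\df(I)$, we obtain $|J|\le|N(J)\cap R|\le|R|-|J|$. Thus $|J|\le|R|/2$. Also $T\cap B\subseteq B\setminus N(P)$ and $N(P)\subseteq B$. Using $n=2m+u+|R|$, we get
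\[
 \frac n2<|T|\le|P|+m-|N(P)|+\frac{|R|}2=\df(P)+\frac{n-u}2.
\]
This proves (i).

For (ii), suppose $S=S_1\cup S_2$ with $S_1$ and $S_2$ independent. Let $P_1$ and $P_2$ be the sets given by (i) for $S_1$ and $S_2$. The choice of $I$ gives $\df(P_1\cup P_2)\le u$, so \eqref{eq:supermodular} gives $\df(P_1\cap P_2)>0$. As $P_1\cap P_2\subseteq I\setminus N(S)$, the set $S$ does not block $I$.
\end{proof}

The next lemma applies the usual greedy covering method; see Lov\'asz~\cite{Lovasz}.

\begin{lemma}\label{lem:greedy}
If $I$ contains a deficient set, then some set $S$ that blocks $I$ satisfies
\[
 |I|>\delta|S|,\qquad |I|+m>\sqrt3\,\delta|S|.
\]
\end{lemma}
\begin{proof}
Let $I_0=I$. As long as $I_{j-1}$ contains a deficient set, choose $v_j\in B$ with the largest number $x_j$ of neighbors in $I_{j-1}$, and put $I_j=I_{j-1}\setminus N(v_j)$. Lemma~\ref{lem:heavy} gives $x_j>\delta$. Hence the chosen vertices are distinct, and the process stops with a set $S=\{v_1,\ldots,v_k\}$ that blocks $I$, where $k\ge1$. For $1\le j\le k$,
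\[
 |I_{j-1}|\ge x_j+\cdots+x_k>(k-j+1)\delta.
\]
The case $j=1$ is the first inequality of the lemma.

Put $\mu=m/\delta$. If $\mu\ge k$, then $|I|+m>2k\delta$, and we are done. Suppose $\mu<k$. At least $\delta|I_{j-1}|$ edges join $I_{j-1}$ to $B$, so $x_j\ge|I_{j-1}|/\mu>(k-j+1)\delta/\mu$. Consequently,
\[
 \frac{|I|+m}{\delta}>\mu+\sum_{h=1}^k\max\left\{1,\frac h\mu\right\}
 \ge\mu+\int_0^k\max\left\{1,\frac t\mu\right\}dt
 =\frac{3\mu}2+\frac{k^2}{2\mu}\ge\sqrt3\,k.\qedhere
\]
\end{proof}

We also need the following standard fact about distance layers.

\begin{lemma}\label{lem:one-vertex}
Let $g\ge3$ be odd, and let $H$ have odd girth at least $g$. If $H-v$ is bipartite for some vertex $v$, then there is a homomorphism $H\to C_g$.
\end{lemma}
\begin{proof}
Let $U_0,U_1$ be a bipartition of $H-v$, and let $A_h$ be the set of neighbors of $v$ in $U_h$. Let $r(w)$ be the distance from $A_0$ to $w$ in $H-v$, possibly infinite. If $w\in U_h$ and $r(w)$ is finite, then $r(w)\equiv h\pmod2$. The odd girth condition gives $r(w)\ge g-2$ for $w\in A_1$. Define
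\[
 f(v)=0,\qquad f(w)=1+\min\{r(w),\,g-3+h\}\quad(w\in U_h).
\]
Then $f$ maps $A_0$ to $1$ and $A_1$ to $g-1$. Consider an edge $w_0w_1$ with $w_0\in U_0$ and $w_1\in U_1$. If $r(w_0)\le g-3$, then $r(w_1)=r(w_0)\pm1\le g-2$, so $f(w_1)=f(w_0)\pm1$. Otherwise $r(w_0)\ge g-1$ and $r(w_1)\ge g-2$, so $f(w_0)=g-2$ and $f(w_1)=g-1$. Thus $f$ is a homomorphism.
\end{proof}

\section{Private neighbors and auxiliary lemmas}\label{sec:private}

Let $K\subseteq I$ and $v\in S\subseteq B$. The set of \emph{private neighbors} of $v$ in $K$, with respect to $S$, is
\[
 Q_v=\{x\in K:N(x)\cap S=\{v\}\}.
\]
Thus $K\setminus N(S-v)$ is the disjoint union of $Q_v$ and $K\setminus N(S)$. In the next two lemmas we exchange a vertex $v$ of a blocking set for other vertices. By Lemma~\ref{lem:reduction}(ii), every blocking set obtained in this way must still contain an odd cycle. This forces $B$ to be large.

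\begin{lemma}\label{lem:five-exchange}
Suppose $G$ is triangle-free and $i(G)>n/2$. Let $k\in\{4,5\}$, $K\subseteq I$, and $S_0\subseteq B$ with $|S_0|=5-k$. Suppose that $S_0\cup S$ blocks $I$ whenever $S$ blocks $K$. If $|K|\le(k+1)\delta$, then
\[
 |K|+|N(K)|>2k\delta.
\]
\end{lemma}
\begin{proof}
The only nonbipartite triangle-free graph on at most five vertices is $C_5$. Hence Lemma~\ref{lem:reduction}(ii) gives the following implication:
\begin{equation}\label{eq:pentagon}
 S\text{ blocks }K\text{ and }|S|\le k
 \quad\Longrightarrow\quad
 |S|=k\text{ and }G[S_0\cup S]\cong C_5.
\end{equation}

Choose $S\subseteq B$ with $|S|\le k$ so that $|N(S)\cap K|$ is as large as possible. Let $L=K\setminus N(S)$ and $\ell=|L|$. By \eqref{eq:pentagon}, no set of fewer than $k$ vertices blocks $K$. Lemma~\ref{lem:heavy} therefore allows us to choose $k$ vertices in succession, each with more than $\delta$ neighbors in $K$ that are adjacent to no earlier choice. Hence $|N(S)\cap K|>k\delta$, and so $\ell<\delta$. By Lemma~\ref{lem:heavy}, the set $S$ blocks $K$. Thus $|S|=k$, and $Z=G[S_0\cup S]$ is a $5$-cycle.

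Fix $v\in S$, and let $Q_v$ be its set of private neighbors in $K$ with respect to $S$. Since $S-v$ does not block $K$, there is a deficient set $P_v\subseteq Q_v\cup L$. For $c\in B$, let $a_v(c)$ be the number of neighbors of $c$ in $Q_v\cup L$. Replacing $v$ by $c$ changes $|N(S)\cap K|$ by $a_v(c)-|Q_v|$. The choice of $S$ therefore gives
\begin{equation}\label{eq:exchange}
 a_v(c)\le|Q_v|\qquad(c\in B).
\end{equation}
Applying Lemma~\ref{lem:heavy} to $P_v$, we see that $s_v=|Q_v|-\delta$ is positive. Put $\sigma=\sum_{v\in S}s_v$. The sets $Q_v$ and $L$ are pairwise disjoint subsets of $K$, and $|K|\le(k+1)\delta$. Hence
\begin{equation}\label{eq:K-size}
 |K|\ge k\delta+\sigma+\ell,\qquad \sigma\le\delta-\ell.
\end{equation}
For $v\in S$, define $W_v=\{c\in N(K):a_v(c)\ge s_v+\ell\}$.

\begin{claim}\label{cl:disjoint}
The sets $W_v$, for $v\in S$, are pairwise disjoint.
\end{claim}
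\begin{proof}[Proof of Claim~\ref{cl:disjoint}]
Let $c\in W_v$. The set $K\setminus N(S-v+c)$ has $|Q_v|+\ell-a_v(c)\le\delta$ vertices. By Lemma~\ref{lem:heavy}, the set $S-v+c$ blocks $K$. By \eqref{eq:pentagon}, the vertex $c$ and the path $Z-v$ together induce a $5$-cycle. Hence $c$ is adjacent to both neighbors of $v$ on $Z$. If also $c\in W_w$ for some $w\ne v$, then $c$ has at least three neighbors on $Z$. Two of them are adjacent, which gives a triangle.
\end{proof}

We now count the edges between $P_v$ and $N(P_v)$. By \eqref{eq:exchange}, a vertex of $W_v$ has at most $|Q_v|=(\delta-\ell)+(s_v+\ell)$ neighbors in $P_v$. Every other vertex of $N(P_v)$ has fewer than $s_v+\ell$. Since $|N(P_v)|<|P_v|$ and $s_v+\ell>0$,
\[
 \delta|P_v|\le(\delta-\ell)|W_v|+(s_v+\ell)|N(P_v)|
 <(\delta-\ell)|W_v|+(s_v+\ell)|P_v|.
\]
We have $|P_v|>\delta$ by Lemma~\ref{lem:heavy}, and $\delta-\ell-s_v\ge0$ by \eqref{eq:K-size}. It follows that
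\[
 |W_v|>\frac{(\delta-\ell-s_v)|P_v|}{\delta-\ell}\ge\delta-\frac{\delta s_v}{\delta-\ell}.
\]
Summing over $v\in S$, and using Claim~\ref{cl:disjoint} and $\sigma\le\delta-\ell$, we obtain
\[
 |N(K)|>k\delta-\frac{\delta\sigma}{\delta-\ell}
 =k\delta-\sigma-\frac{\ell\sigma}{\delta-\ell}\ge k\delta-\sigma-\ell.
\]
Adding the first inequality of \eqref{eq:K-size} completes the proof.
\end{proof}

When $G$ has odd girth at least seven, the set $N(Q_v)$ is independent. We may then exchange $v$ for many vertices at once.

\begin{lemma}\label{lem:long-exchange}
Let $g\ge7$ be odd. Suppose $G$ has odd girth at least $g$ and $i(G)>n/2$. Let $S$ block $I$, and let $H$ be the graph on $B$ whose edges are the edges of $G[B]$ with at least one end in $S$. If there is a homomorphism $f:H\to C_g$, then $m\ge(2g-|S|)\delta$.
\end{lemma}
\begin{proof}
For $j\in\mathbb Z_g$, put $B_j=f^{-1}(j)$. Each $B_j$ meets $S$. Otherwise $f$ would map $G[S]=H[S]$ to the path $C_g-j$, contrary to Lemma~\ref{lem:reduction}(ii). If exactly $s$ of the sets $B_j$ meet $S$ in a single vertex, then $|S|\ge s+2(g-s)$, so $s\ge2g-|S|$. It suffices to show that each of these $s$ sets has at least $\delta$ vertices.

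Suppose $B_j\cap S=\{v\}$ and $|B_j|<\delta$. Let $Q_v$ be the set of private neighbors of $v$ in $I$ with respect to $S$, and put
\[
 W=N(Q_v)\setminus B_j,\qquad S'=(S-v)\cup W.
\]
Every vertex of $Q_v$ has at least $\delta$ neighbors, and thus has a neighbor in $W$. Hence $I\setminus N(S')\subseteq I\setminus N(S)$, so $S'$ blocks $I$.

Each vertex of $W$ is joined to $v$ by a path of length two in $G$. An edge inside $W$ would give a closed walk of length five, and hence an odd cycle of length at most five. Thus $W$ is independent. Every edge of $G[S']$ therefore has an end in $S-v$, and so belongs to $H$. Since $S'\cap B_j=\varnothing$, the map $f$ sends $G[S']$ to the path $C_g-j$. Hence $G[S']$ is bipartite, contrary to Lemma~\ref{lem:reduction}(ii).
\end{proof}

It remains to find the homomorphism. Graphs of odd girth at least $g$ with fewer than $2g-2$ vertices have a homomorphism to $C_g$; see Gerards~\cite{Gerards} and Beaudou, Foucaud and Naserasr~\cite{BFN}. The graph $H$ in Lemma~\ref{lem:long-exchange} may have arbitrarily many vertices, so we prove a version in which only a vertex cover is small.

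\begin{lemma}\label{lem:cover}
Let $g\ge7$ be odd, and let $H$ have odd girth at least $g$. If $H$ has a vertex cover $S$ such that $|S|<7g/6$ and $H[S]$ is not bipartite, then there is a homomorphism $H\to C_g$.
\end{lemma}
\begin{proof}
Let $Z$ be a shortest odd cycle of $H[S]$. Then $Z$ has no chord in $H$. Write $|Z|=g+t$ and $\rho=|S\setminus V(Z)|$. Then $t\ge0$ and
\begin{equation}\label{eq:spare}
 t+\rho=|S|-g<\frac g6.
\end{equation}

Let $D$ be a component of $H-V(Z)$, and put $\rho_D=|S\cap V(D)|$. An \emph{attachment} of $D$ is a vertex of $Z$ with a neighbor in $D$. Every odd cycle of $H$ has at least $(g+1)/2$ vertices in the vertex cover $S$, and $(g+1)/2>\rho+1$. Hence $D$ is bipartite, and so is $H[V(D)+a]$ for every attachment $a$. Fix a proper $2$-coloring of $D$. Since $D$ is connected, all neighbors of an attachment $a$ in $D$ have the same color. Give $a$ the other color.

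Any two distinct attachments are joined by a path of length at least two whose internal vertices lie in $D$. Call such a path an \emph{ear}. Its length is even exactly when its ends have the same color. At most $\rho_D$ of its internal vertices lie in $S$, and no two consecutive vertices lie outside $S$. Thus an ear has length at most $2\rho_D+2$.

Suppose $D$ has at least two attachments. They divide $Z$ into segments. Call a segment \emph{wrong} if its length differs in parity from the length of an ear joining its ends. The color changes an even number of times as we go through the attachments around $Z$, whereas $|Z|$ is odd. Hence the number of wrong segments is odd. A wrong segment and an ear joining its ends form an odd cycle, so the segment has length at least $g-2\rho-2$. Three wrong segments would give $g+t\ge3(g-2\rho-2)$. By \eqref{eq:spare}, this would imply $2g\le t+6\rho+6<g+6$, which is impossible. Thus exactly one segment is wrong.

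Let $Y_D$ be the path formed by the other segments. It contains every attachment of $D$. Since none of its segments is wrong, the coloring of the attachments extends to a proper $2$-coloring of $Y_D$. Therefore
\begin{equation}\label{eq:span}
 \text{the graph formed by $D$, $Y_D$ and the edges between them is bipartite.}
\end{equation}
Fix an ear $E_D$ joining the ends of $Y_D$. Let $y_D$ and $e_D$ be the lengths of $Y_D$ and $E_D$. They have the same parity. Put $\gamma_D=\max\{0,y_D-e_D\}$.

Call a component $D$ \emph{essential} if it has at least two attachments and either $\rho_D\ge1$ or $y_D>2$. Every essential component satisfies
\begin{equation}\label{eq:span-length}
 y_D-1\le3\rho_D+\frac32\gamma_D.
\end{equation}
Indeed, if $\rho_D\ge1$, then $y_D-1\le e_D+\gamma_D-1\le2\rho_D+1+\gamma_D\le3\rho_D+\gamma_D$. If $\rho_D=0$, then $D$ is a single vertex and $e_D=2$. In this case $y_D$ is even and at least four, so $y_D-1\le\frac32(y_D-2)=\frac32\gamma_D$.

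\begin{claim}\label{cl:free-vertex}
Some vertex of $Z$ is not an internal vertex of $Y_D$ for any essential component $D$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:free-vertex}]
Suppose not. Choose a minimal family $D_1,\ldots,D_r$ of essential components such that every vertex of $Z$ is an internal vertex of some $Y_{D_h}$. By minimality, each $Y_{D_h}$ has an internal vertex $z_h$ that is internal to no other path of the family. Number the components so that $z_1,\ldots,z_r$ occur in this cyclic order on $Z$.

The family can be split into at most three subfamilies, in each of which the paths $Y_D$ are pairwise edge-disjoint. This is clear if $r\le3$. If $r\ge4$, then $Y_{D_h}$ is contained in the arc of $Z$ from $z_{h-1}$ through $z_h$ to $z_{h+1}$, with indices modulo $r$. Two of the paths can thus share an edge only if their indices are cyclically consecutive, and a proper $3$-coloring of an $r$-cycle gives the required split.

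Consider one subfamily. For each of its members $D$ with $\gamma_D>0$, replace the subpath $Y_D$ of $Z$ by $E_D$. We obtain a closed walk of odd length $g+t-\sum\gamma_D$, where the sum is over the subfamily. This length is at least $g$, so the sum is at most $t$. Hence $\sum_{h=1}^r\gamma_{D_h}\le3t$. The components are distinct, so $\sum_{h=1}^r\rho_{D_h}\le\rho$. Now \eqref{eq:span-length} gives
\[
 g+t=|Z|\le\sum_{h=1}^r(y_{D_h}-1)\le3\rho+\frac92t.
\]
By \eqref{eq:spare}, this implies $g\le\frac72(\rho+t)<\frac7{12}g$, a contradiction.
\end{proof}

Let $v$ be a vertex given by Claim~\ref{cl:free-vertex}, and let $a,b$ be its neighbors on $Z$. Let $X$ be the set of vertices outside $S$ whose neighborhood in $H$ is exactly $\{a,b\}$. Each vertex of $X$ is a component of $H-V(Z)$. We show that $H-X-v$ is bipartite.

Properly $2$-color the induced path $Z-v$. It suffices to extend this coloring to each component $D$ of $H-V(Z)$ that is not a vertex of $X$. This is possible if $D$ has at most one attachment, because $D$ together with that attachment is bipartite. Suppose $D$ has at least two attachments. Then $v$ is not an internal vertex of $Y_D$. For essential $D$, this is the choice of $v$. Otherwise $D$ is a single vertex outside $S$ and $y_D=2$. As $H$ is triangle-free, the neighbors of this vertex are exactly the two ends of $Y_D$, so it would belong to $X$ if $v$ were the middle vertex of $Y_D$. Thus the vertices of $Y_D$ other than $v$ form a subpath of $Z-v$ that contains every attachment other than $v$. By \eqref{eq:span}, the coloring of this subpath extends to $D$.

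Lemma~\ref{lem:one-vertex} now gives a homomorphism $f:H-X\to C_g$. Since $v$ is adjacent to both $a$ and $b$, we may extend $f$ to $H$ by setting $f(x)=f(v)$ for all $x\in X$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We prove part (i) of Theorem~\ref{thm:main} as two separate theorems. The first one answers Problem~\ref{prob:GL}.

\begin{theorem}\label{thm:five}
If $G$ is a triangle-free graph of order $n\ge1$ with $\delta(G)\ge n/10$, then $i(G)\le n/2$.
\end{theorem}
\begin{proof}
Suppose $i(G)>n/2$. The degree condition gives $\delta\ge1$, so the notation of Section~\ref{sec:prelim} applies, and
\begin{equation}\label{eq:ten}
 |I|+m\le n\le10\delta.
\end{equation}

\smallskip\noindent\textbf{Case 1:} $|I|\le6\delta$.

Apply Lemma~\ref{lem:five-exchange} with $k=5$, $K=I$ and $S_0=\varnothing$. It gives $|I|+m>10\delta$, contrary to \eqref{eq:ten}.

\smallskip\noindent\textbf{Case 2:} $|I|>6\delta$.

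Since $I$ is nonempty, $m\ge\delta$. By \eqref{eq:ten}, $m<4\delta$. Choose a vertex $v\in B$ with at least $\delta|I|/m$ neighbors in $I$, and let $K$ be a subset of $I\setminus N(v)$ with largest deficiency. By the choice of $v$ and Lemma~\ref{lem:reduction}(i),
\begin{equation}\label{eq:K-bounds}
 |K|\le|I|\left(1-\frac\delta m\right),\qquad \df(K)>\frac u2.
\end{equation}

We check the hypotheses of Lemma~\ref{lem:five-exchange} with $k=4$ and $S_0=\{v\}$. Suppose $S$ blocks $K$, and suppose $P\subseteq I\setminus N(S+v)$ is deficient. Since $P\cup K\subseteq I\setminus N(v)$, we have $\df(P\cup K)\le\df(K)$. Then \eqref{eq:supermodular} gives $\df(P\cap K)\ge\df(P)>0$, although $P\cap K\subseteq K\setminus N(S)$. This contradiction shows that $S+v$ blocks $I$. Moreover, \eqref{eq:ten} and \eqref{eq:K-bounds} give
\[
 |K|\le(10\delta-m)\left(1-\frac\delta m\right)
 =11\delta-m-\frac{10\delta^2}m\le(11-2\sqrt{10})\delta<5\delta.
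\]
Lemma~\ref{lem:five-exchange} therefore yields $|K|+|N(K)|>8\delta$.

On the other hand, \eqref{eq:K-bounds} and $|I|=m+u$ give
\begin{align*}
 |K|+|N(K)|=2|K|-\df(K)
 &<2|I|-\frac{2\delta|I|}m-\frac u2\\
 &=|I|+m-2\delta+u\left(\frac12-\frac{2\delta}m\right)\le8\delta.
\end{align*}
The last step uses \eqref{eq:ten}, $u\ge0$ and $m<4\delta$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:long}
Let $g\ge7$ be odd. If $G$ is a graph of order $n\ge1$ and odd girth at least $g$ with $\delta(G)\ge n/(2g)$, then $i(G)\le n/2$.
\end{theorem}
\begin{proof}
Suppose $i(G)>n/2$, and use the notation of Section~\ref{sec:prelim}. By Lemma~\ref{lem:reduction}(i) with $S=\varnothing$, the set $I$ contains a deficient set. Let $S$ now be the blocking set given by Lemma~\ref{lem:greedy}. Since $|I|+m\le n\le2g\delta$, we have
\[
 |I|>\delta|S|,\qquad |S|<\frac{2g}{\sqrt3}<\frac{7g}6.
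\]
Let $H$ be the graph defined in Lemma~\ref{lem:long-exchange}. It is a subgraph of $G$, so it has odd girth at least $g$. The set $S$ is a vertex cover of $H$, and $H[S]=G[S]$ is not bipartite by Lemma~\ref{lem:reduction}(ii). Lemma~\ref{lem:cover} gives a homomorphism $H\to C_g$. By Lemma~\ref{lem:long-exchange},
\[
 n\ge|I|+m>\delta|S|+(2g-|S|)\delta=2g\delta,
\]
contrary to the degree condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:five} for $g=5$ and Theorem~\ref{thm:long} for $g\ge7$.

For (ii), suppose that $\delta(G)>n/(2g)$, that $G$ contains an odd cycle $Z$, and that $i(G)\ge n/2$. Choose an integer $r\ge2$ so large that $(r-1)\delta(G)\ge rn/(2g)$. Let $G'$ be the blow-up of $G$ in which the vertices of $Z$ have classes of size $r-1$ and all other vertices have classes of size $r$. Then $|G'|=rn-|Z|$ and $\delta(G')\ge(r-1)\delta(G)\ge|G'|/(2g)$. An odd cycle in $G'$ projects to a closed walk of the same length in $G$, so $G'$ has odd girth at least $g$. Every maximal independent set $T'$ of $G'$ is the union of the classes of a maximal independent set $T$ of $G$. Since $Z$ is an odd cycle, $|T\cap V(Z)|<|Z|/2$. Hence
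\[
 |T'|=r|T|-|T\cap V(Z)|>\frac{rn-|Z|}2=\frac{|G'|}2.
\]
This contradicts (i) applied to $G'$.

For sharpness, take the corona of $C_g$, which is obtained by attaching one new leaf to each vertex of $C_g$. Let $b\ge a\ge1$ be integers. Let $F$ be the blow-up of the corona in which the cycle vertices have classes of size $a$ and the leaves have classes of size $b$. For $g=5$, this is the construction of Goddard and Lyle~\cite{GL}. The graph $F$ has order $n=g(a+b)$, minimum degree $a$ and odd girth $g$. A maximal independent set of the corona contains exactly one end of each pendant edge. It contains at most $(g-1)/2$ cycle vertices, and this number is attained. Thus
\[
 i(F)=\frac{g-1}2\,a+\frac{g+1}2\,b=\frac n2+\frac{b-a}2.
\]
If $b=a+1$, then $\delta(F)=\lceil n/(2g)\rceil-1$ and $i(F)>n/2$, so the degree condition in (i) is sharp. If $b=a$, then $F$ is a nonbipartite graph with $\delta(F)=n/(2g)$ and $i(F)=n/2$, so the degree condition in (ii) is sharp.
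\end{proof}

\section*{AI Declaration}

This manuscript, including its proofs, was written by an AI system.

\end{document}
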